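# Exact link probabilities and uniform mixing for multichordal CLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Miller and Yuan constructed multichordal CLE$_\kappa$ for $\kappa\in(8/3,8)$, proved that its link probabilities are positive and continuous, and conjectured a formula for them. We prove the conjecture. We then compute the density of a partially explored CLE under a change of domain or boundary condition. Finally, we prove ratio mixing at a polynomial rate, with constants independent of the domain and of the number, positions and wiring of the marked points.

## 1. Introduction

Fix $\kappa\in(8/3,8)$ and put
$$\nu=-2\cos(4\pi/\kappa)\in(0,2],\qquad h=\frac{6-\kappa}{2\kappa},\qquad \mathsf c=(3\kappa-8)h .$$
A *marked domain* $\mathbf D=(D;x;\beta)$ consists of a simply connected domain $D\subsetneq\mathbb C$, $2N\ge0$ distinct boundary points in counterclockwise order, and a link pattern (planar pairing) $\beta$ of these points, drawn outside $D$. The multichordal CLE$_\kappa$ of [AMY] is a law $P_{\mathbf D}$ on configurations of $N$ chords and countably many loops. For $N=0$ it is the nested CLE$_\kappa$, and we write $P_D$.

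### Previous results

The main theorem of [AMY] (Theorem 1.6) gives existence, uniqueness and the Markov property of $P_{\mathbf D}$. It shows that each link pattern of the chords has positive probability, continuous in $x$. The authors conjecture that these probabilities are given by the formula of [FPW], which goes back to [FSKZ]; see also [FLPW, Remark 1.3].

The case $N=2$ is due to Miller and Werner [MW]. Lattice versions are known at special values of $\kappa$, including Ising [PW2], FK-Ising [FPW] and percolation; see the list in [FLPW, §1.1]. I know of no proof for general $N$ and $\kappa$.

On the dependence on boundary conditions, [AMY] proves continuity in total variation for fixed $N$, without a rate. Their uniform estimates for $P_{\mathbf D}$ require well-separated marked points.

On the lattice, uniform mixing is known for critical random-cluster models with $1\le q\le4$, through the FKG inequality [DST]. These models correspond to $\kappa\in[4,6]$, and recent preprints address their convergence to CLE [OAI, ADHLM]. We use neither lattice models nor FKG.

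### New results

Let $Z_\alpha$ be the pure partition functions of multiple SLE$_\kappa$. Let $\ell(\alpha,\beta)$ be the number of loops formed by $\alpha$ inside and $\beta$ outside. Set
$$F(\mathbf D)=\sum_\alpha\nu^{\ell(\alpha,\beta)}Z_\alpha(D;x),$$
with $F=1$ if $N=0$. By [FLPW], $F$ is the Coulomb gas integral that appears in the conjecture.

**Theorem 1.** *For every marked domain $\mathbf D$ and every link pattern $\alpha$,*
$$P_{\mathbf D}[\text{the chords form }\alpha]=\frac{\nu^{\ell(\alpha,\beta)}Z_\alpha(D;x)}{F(\mathbf D)} .$$

Next let $\Omega$ be simply connected. Let $U\subset V$ be regions cut off by two analytic crosscuts with disjoint closures, and let $\sigma$ be the crosscut bounding $U$. A *modification* of $\Omega$ is a marked domain $\mathbf D$ with $D\subset\Omega$ such that some crosscut in $U$, with closure disjoint from $\bar\sigma$, separates $\Omega\setminus D$ and the marked points from $\sigma$.

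Let $\xi$ be the collection of maximal arcs of loops and chords that meet $\Omega\setminus V$ and avoid $U$. Arcs are always unoriented and unlabelled. This exploration defines a marked domain $\boldsymbol\Omega_\xi$: the unexplored component $\Omega_\xi\supset U$ of $\Omega$, marked at the ends of the arcs, which are paired as in $\xi$.

Suppose that $\mathbf D=(D;x;\beta)$ and $\mathbf D'=(D';y;\beta')$ differ from the unmarked domain $\Omega$ on opposite sides of a crosscut. Put $\mathbf D\wedge\mathbf D'=(D\cap D';x,y;\beta\sqcup\beta')$ and
$$\mathcal R(\mathbf D,\mathbf D')=\frac{F(\mathbf D\wedge\mathbf D')}{F(\mathbf D)F(\mathbf D')}\exp\Big(\frac{\mathsf c}2\Lambda_\Omega(\Omega\setminus D,\Omega\setminus D')\Big).$$
Here $\Lambda_\Omega(A,B)$ is the Brownian loop measure of the loops in $\Omega$ that meet both $A$ and $B$, normalized as in (2.3) below.

**Theorem 2.** *For every modification $\mathbf D$ of $\Omega$, the laws of $\xi$ under $P_{\mathbf D}$ and $P_\Omega$ are equivalent, and*
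$$\frac{dP_{\mathbf D}}{dP_\Omega}(\xi)=\mathcal R(\mathbf D,\boldsymbol\Omega_\xi).$$

Let $\mathcal F(O)$ be the $\sigma$-field generated by the maximal arcs of loops and chords in $O$. When $O$ is a side of a crosscut, we include its open arc of $\partial D$. The last theorem has two settings.

- *Bulk:* $B_r=\{|z|<r\}$, and $\mathfrak D_r$ is the class of all marked domains containing $B_r$.
- *Boundary:* $B_r=\{|z|<r\}\cap\mathbb H$, and $\mathfrak D_r$ is the class of all marked domains that contain $B_r$ and have $(-r,r)$ as a boundary arc without marked points.

**Theorem 3.** *There are $C,a>0$, depending only on $\kappa$, such that in both settings, for all $R\ge24$, all $\mathbf D,\mathbf D'\in\mathfrak D_R$ and all $A\in\mathcal F(B_1)$,*
$$\big|P_{\mathbf D}[A]-P_{\mathbf D'}[A]\big|\le CR^{-a}\,P_{\mathbf D'}[A].$$
*If $\mathbf D\in\mathfrak D_{3R}$ and $A'$ depends only on the arcs outside $\overline{B_{2R}}$, then*
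$$\big|P_{\mathbf D}[A\cap A']-P_{\mathbf D}[A]P_{\mathbf D}[A']\big|\le CR^{-a}P_{\mathbf D}[A]P_{\mathbf D}[A'].$$

We do not identify the optimal exponent $a$. The main step is a Russo–Seymour–Welsh type estimate that is uniform over all boundary conditions (Proposition 6.1). We first determine $F$ up to a factor $e^{O(N)}$. We then show that many chords crossing a layer have a cost which beats this factor.

## 2. Results used

Boundary points and arcs are understood as prime ends. Constants in $\asymp$ depend only on $\kappa$ and on any indicated parameter. The numbering of [AMY] is used throughout.

**(A) Characterization** [AMY, Definitions 1.4–1.5, Theorem 1.6]. The law $P_{\mathbf D}$ is conformally invariant. Given the chords, the loops are independent nested CLEs in the complementary components. For $N=1$ the chord is an SLE$_\kappa$.

For $N=2$, the chords given their pattern form a 2-SLE$_\kappa$. In $(\mathbb H;0,1-r,1,\infty)$ with $\beta=\{14,23\}$, the pattern $\{12,34\}$ has probability
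$$\frac{Y(r)}{Y(r)+\nu Y(1-r)},\qquad Y(r)=r^{2/\kappa}(1-r)^{1-6/\kappa}\,{}_2F_1(\tfrac4\kappa,1-\tfrac4\kappa,\tfrac8\kappa;r). \tag{2.1}$$
The other $\beta$ is obtained by relabelling.

For $N\ge3$, the law of the chords is the unique law invariant under the following moves. Fix four marked points. If they are the ends of two chords and lie on one component of the complement of the other chords, resample these two chords from the $N=2$ law in that component. The exterior pattern used is the one induced by $\beta$ and the other chords.

**(B) Markov property** [AMY, Theorem 1.6(iii)]. Reveal a chord up to a stopping time, and reveal everything outside the component at its tip. The remainder is a multichordal CLE in that component, with the induced marked points and exterior pattern.

**(C) Partial explorations** [AMY, Theorem 1.12, Lemma 3.18]. Let $U\subset V\subset D$ be simply connected, with $U$ and $D\setminus V$ at positive distance after mapping $D$ to the disc. Reveal the maximal arcs that meet $D\setminus V$ and avoid $U$. They have finitely many ends, all distinct. The remainder in the component containing $U$ is a multichordal CLE with the induced marked points and exterior pattern.

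**(D) Continuity** [AMY, Proposition 6.2 with $N=0$]. Let $D_k$ be simply connected domains, symmetric about $\mathbb R$, that converge to the unit disc in the Carathéodory sense. Then CLE in $D_k\cap\mathbb H$ converges to CLE in the half-disc, in total variation on every smaller concentric half-disc.

**(E) Multiple SLE.** See [KL, PW1] for $\kappa\le4$ and [Wu, Zh, AHSY, FLPW] for $\kappa>4$. Let $H_D$ be the boundary Poisson kernel, with $H_{\mathbb H}(s,t)=(s-t)^{-2}$. It increases with $D$. Let $\mu_D$ be the law of SLE$_\kappa$ from $s$ to $t$, multiplied by $H_D(s,t)^h$.

Let $Q^D_\alpha$ be the multiple SLE law with pattern $\alpha$, multiplied by $Z_\alpha(D;x)\in(0,\infty)$. For one link it equals $\mu_D$. These measures satisfy the cascade relation: for any splitting $\alpha=\alpha'\sqcup\alpha''$,
$$Q^D_\alpha(d\gamma',d\gamma'')=Q^D_{\alpha'}(d\gamma')\,Q^{D\setminus\gamma'}_{\alpha''}(d\gamma''). \tag{2.2}$$
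The last factor is a product over components, and it vanishes if $\gamma'$ separates the ends of a link of $\alpha''$. The relation is usually stated for a single link $\alpha'$, and (2.2) follows by iteration.

The $Z_\alpha$ are continuous and conformally covariant with weight $h$ at each point. In the coordinates of (2.1), $Z_{\{12,34\}}/Z_{\{14,23\}}=Y(r)/Y(1-r)$. At a rough marked point, derivatives are taken in a fixed conformal chart, which cancels in all our ratios.

**(F) Boundary perturbation** [LSW; BPW, §2.3]. Let $D'\subset D$ be simply connected and contain a side $U$ of a crosscut $\sigma$ of $D$. Suppose the endpoints of the SLE lie on the open boundary arc of $U$. On curves avoiding $\bar\sigma$,
$$\mu_{D'}(d\gamma)=\exp\big(\tfrac{\mathsf c}2\Lambda_D(\gamma,D\setminus D')\big)\,\mu_D(d\gamma). \tag{2.3}$$
The same formula holds for $Q_\alpha$: apply (2.2) one chord at a time, and sort the Brownian loops by the first chord in the list that they meet.

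**(G) Coulomb gas formula** [FLPW, §1]. Let $\kappa\in(4,8)$ and $\beta_0=\{12,34,\dots\}$. There is $c_\kappa>0$ such that
$$F(\mathbb H;x;\beta_0)=c_\kappa^N\int\prod_{i<j}|x_i-x_j|^{2/\kappa}\prod_{r<s}|v_r-v_s|^{8/\kappa}\prod_{r,i}|v_r-x_i|^{-4/\kappa}\,dv, \tag{2.4}$$
where $v_r$ ranges over $(x_{2r-1},x_{2r})$.

**(H) Standard facts.** For $\kappa<8$, SLE$_\kappa$ almost surely misses any given point other than its ends. With positive probability it stays in a given neighbourhood of a simple path joining its ends (see [AMY, Lemmas 3.9–3.10]). CLE is locally finite, and almost surely no loop passes through a given point.

Let $\sigma$ be a crosscut or a boundary interval of $\mathbb H$. Let $\sigma'$ be a crosscut that separates it from $\infty$ and lies at extremal distance at least $L$ from it. Reflection and Teichmüller's ring theorem give
$$\operatorname{dist}(\sigma,\sigma')\ge\rho(L)\operatorname{diam}\sigma, \tag{2.5}$$
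where $\rho(L)>0$ and $\rho(L)\to\infty$ as $L\to\infty$. It follows that $\Lambda_{\mathbb H}(\sigma,\sigma')\le C(L)$, because the loops in $\mathbb H$ of diameter at least $\rho$ that meet the unit disc have finite mass.

## 3. Proof of Theorem 1

Let $\mathbb M_{\mathbf D}=\sum_\alpha\nu^{\ell(\alpha,\beta)}Q^D_\alpha$. Its total mass is $F(\mathbf D)$.

**Lemma 3.1.** *Let $\alpha'$ be a planar pairing of some of the marked points. Consider the event that these points are joined according to $\alpha'$ by chords $\gamma$, and that all other marked points lie on one component $D^\gamma$ of $D\setminus\gamma$. On this event,*
$$\mathbb M_{\mathbf D}(d\gamma,d\gamma')=\nu^{\ell_0}\,Q^D_{\alpha'}(d\gamma)\,\mathbb M_{\mathbf D^\gamma}(d\gamma'). \tag{3.1}$$
*Here $\mathbf D^\gamma$ carries the induced exterior pattern $\beta'$, and $\ell_0$ counts the closed loops formed by $\alpha'$ and $\beta$.*

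*Proof.* Since the other points lie on one component, the link patterns containing $\alpha'$ are exactly the $\alpha'\sqcup\alpha''$, with $\alpha''$ any link pattern of those points. By the definition of the induced pattern, $\ell(\alpha'\sqcup\alpha'',\beta)=\ell_0+\ell(\alpha'',\beta')$. Multiply (2.2) by the corresponding power of $\nu$ and sum over $\alpha''$. ∎

*Proof of Theorem 1.* We show that the chords have law $\mathbb M_{\mathbf D}/F(\mathbf D)$. This is clear for $N\le1$. For $N=2$, the two patterns in (2.1) have $\mathbb M_{\mathbf D}$-masses in the ratio $\nu Y(r):\nu^2Y(1-r)$, as required.

Let $N\ge3$ and fix four marked points. The event on which the move in (A) acts is the disjoint union of the events of Lemma 3.1, over the pairings $\alpha'$ of the other $2N-4$ points. On each of them, (3.1) shows that the conditional law of the two chords given the others is $\mathbb M_{\mathbf D^\gamma}/F(\mathbf D^\gamma)$. By the case $N=2$, this is the law from which they are resampled.

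So $\mathbb M_{\mathbf D}/F(\mathbf D)$ is invariant under every move. Uniqueness in (A) finishes the proof. ∎

## 4. Proof of Theorem 2

For a modification $\mathbf D$, define a $\sigma$-finite measure on explorations by
$$m_{\mathbf D}(d\xi)=P_{\mathbf D}(d\xi)\big/\mathcal R(\mathbf D,\boldsymbol\Omega_\xi).$$
Since $\mathcal R(\Omega,\cdot)=1$, it suffices to show that $m_{\mathbf D}$ does not depend on $\mathbf D$.

**Step 1: removing a chord.** Let $N\ge1$, and let $x_1,x_2$ be the first two marked points along the boundary arc cut off by $\sigma$. Call a curve $\gamma$ from $x_1$ to $x_2$ *good* if it avoids $\bar\sigma$ and all other marked points lie on the component $D^\gamma$ containing $\sigma$. Then $\mathbf D^\gamma$ is a modification with $N-1$ links. Good curves have positive $\mu_D$-mass by (H). We claim that
$$m_{\mathbf D}=m_{\mathbf D^\gamma}\quad\text{for $\mu_D$-almost every good }\gamma. \tag{4.1}$$

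We compute in two ways the joint law of $\xi$ and the chord $\gamma$ from $x_1$, on the event that this chord is good. First condition on $\gamma$. Then $\xi$ is the exploration of the configuration in $D^\gamma$, so Theorem 1 and (3.1) give
$$\nu^{\ell_0}\frac{F(\mathbf D^\gamma)}{F(\mathbf D)}\,\mu_D(d\gamma)\,P_{\mathbf D^\gamma}(d\xi).$$

Now condition on $\xi$ instead. By (C), the remainder has law $P_{\mathbf D\wedge\boldsymbol\Omega_\xi}$. The chord from $x_1$ is good exactly when the chord of the remainder from $x_1$ is good, and then the two coincide. Put $X=\Omega\setminus\Omega_\xi$. By Theorem 1, (3.1) and (2.3), the joint law is
$$P_{\mathbf D}(d\xi)\;\nu^{\ell_0}\frac{F(\mathbf D^\gamma\wedge\boldsymbol\Omega_\xi)}{F(\mathbf D\wedge\boldsymbol\Omega_\xi)}\,e^{\frac{\mathsf c}2\Lambda_D(\gamma,X)}\mu_D(d\gamma).$$
In both expressions $\ell_0=\mathbf 1\{\{1,2\}\in\beta\}$. Moreover,
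$$\Lambda_D(\gamma,X)=\Lambda_\Omega(\Omega\setminus D^\gamma,X)-\Lambda_\Omega(\Omega\setminus D,X).$$
Equating the two expressions and disintegrating over $\gamma$ gives (4.1).

**Step 2: unmarked domains.** Let $D$ be an unmarked modification, with separating crosscut $\sigma'$. Pick $x_1,x_2$, one on each of the two boundary arcs between $\sigma'$ and $\sigma$. Put $\mathbf D_1=(D;x_1,x_2)$ and $\boldsymbol\Omega_1=(\Omega;x_1,x_2)$.

On curves that stay between $\sigma'$ and $\sigma$, the measures $\mu_D$ and $\mu_\Omega$ are equivalent and nonzero, and $D^\gamma=\Omega^\gamma$. So (4.1) gives $m_{\mathbf D_1}=m_{\boldsymbol\Omega_1}$.

By (H), there are good curves $\gamma_k$ that satisfy (4.1) for $\mathbf D_1$ and lie in shrinking neighbourhoods of the arc $[x_1,x_2]$ of $\partial D$. Thus
$$P_{D^{\gamma_k}}(d\xi)=\mathcal R(D^{\gamma_k},\boldsymbol\Omega_\xi)\,m_{\mathbf D_1}(d\xi).$$
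The left side converges to $P_D(d\xi)$ in total variation. To see this, map $D$ to the half-disc so that an arc slightly larger than $[x_1,x_2]$ goes to the semicircle, and apply (D).

The densities on the right are therefore Cauchy in $L^1(m_{\mathbf D_1})$. They converge pointwise to $\mathcal R(D,\boldsymbol\Omega_\xi)$. For the partition functions this follows from Carathéodory convergence, since the domains agree near the marked points. For the loop term it follows from dominated convergence.

Hence $m_D=m_{\mathbf D_1}$. The same argument gives $m_\Omega=m_{\boldsymbol\Omega_1}$, so $m_D=m_\Omega$.

Induction on $N$ using (4.1) now gives $m_{\mathbf D}=m_\Omega$ for every modification. ∎

## 5. The size of the partition function

For $x_1<\dots<x_{2N}$ let
$$\Pi(x)=\prod_{i<j}(x_j-x_i)^{(-1)^{j-i}} .$$
This function is Möbius covariant with weight $1/2$ at each point, so it extends to a function $\Pi(D;x)$. It was used as a comparison function for $\kappa=3$ in [PW2]. The ratio
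$$\Phi(\mathbf D)=F(\mathbf D)\big/\Pi(D;x)^{2h}$$
is conformally invariant.

**Proposition 5.1.** *There is $K=K(\kappa)\ge1$ such that $K^{-N}\le\Phi(\mathbf D)\le K^N$ for every marked domain.*

Let $z<z'$ be adjacent marked points. List the others as $x'_1,\dots,x'_{2N-2}$, going from $z'$ through $\infty$ to $z$. The function $\phi(s)=(s-z)/(s-z')$ is positive and decreasing along this arc. Therefore
$$1\le\frac{(z'-z)\,\Pi(x)}{\Pi(x')}=\prod_r\frac{\phi(x'_{2r-1})}{\phi(x'_{2r})}\le\frac{\phi(x'_1)}{\phi(x'_{2N-2})}. \tag{5.1}$$
With $a_r=x_{2r-1}$ and $b_r=x_{2r}$, this implies
$$\max_{\pi\in S_N}\prod_r|a_r-b_{\pi r}|^{-1}\le\Pi(x)\le4^N\max_{\alpha}\prod_{\{i,j\}\in\alpha}|x_i-x_j|^{-1}, \tag{5.2}$$
where $\alpha$ ranges over link patterns.

For the upper bound, repeatedly remove a closest pair. For such a pair the right side of (5.1) is at most $4$.

For the lower bound, suppose that the pairs $(a,b)$ and $(a',b')$ cross. Ptolemy's identity gives $|a-b'||a'-b|<|a-b||a'-b'|$. So a maximizing $\pi$ is planar. Remove its adjacent links one at a time using the left side of (5.1).

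**Lemma 5.2.** *Let $\theta<1$, let $S\subset\{|z|\le\theta\}$ be a hull in $\mathbb H$, and let $D=\mathbb H\setminus S$. Let $x'$ be an even number of real points of modulus at least $1$. Let $z,z'$ be distinct boundary points of $D$ of modulus at most $\theta$. Then, uniformly in the number of points,*
$$\Pi(D;x')\asymp_\theta\Pi(x'),\qquad \Pi(D;z,z',x')\asymp_\theta H_D(z,z')^{1/2}\,\Pi(x').$$

*Proof.* Let $g:D\to\mathbb H$ be conformal with $g(w)=w+o(1)$ at infinity. Put $\psi(s,t)=\log\frac{g(s)-g(t)}{s-t}$, so that $\partial_s\partial_t\psi=H_D-H_{\mathbb H}$.

List $x'$ along the arc $J=\{|s|\ge1\}\cup\{\infty\}$, and let $I\subset J$ be the union of the arcs $(x'_{2r-1},x'_{2r})$. Then
$$\log\frac{\Pi(D;x')}{\Pi(x')}=\frac12\sum_{i,j}(-1)^{i-j}\psi(x'_i,x'_j)=\frac12\iint_{I\times I}(H_D-H_{\mathbb H})\,ds\,dt .$$
Comparison with the half-disc of radius $\theta$, for which $g(w)=w+\theta^2/w$, gives
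$$0\le H_{\mathbb H}(s,t)-H_D(s,t)\le\theta^2/(st-\theta^2)^2.$$
The right side is integrable on $J\times J$. This proves the first claim.

For the second, apply (5.1) to the images under $g$. We have $g(1)-g(-1)\le4$. Also $g'(s)\ge1-\theta^2/s^2$ for real $|s|>\theta$, so $g(z)$ and $g(z')$ are at distance at least $(1-\theta)^2$ from $g(\pm1)$. The right side of (5.1) is therefore bounded in terms of $\theta$. ∎

**Lemma 5.3.** *Let $0<\delta<\theta<1$. Suppose that $\mathbf D=(\mathbb H;x;\beta)$ has marked points $\pm\delta$, and that all others have modulus at least $1$. Stop the chord $\eta$ from $-\delta$ at the time $\tau$ when it reaches $\{|z|=\theta\}$ or ends. Let $\mathbf D_\tau$ be the remaining unbounded marked domain. Let $\mathsf P$ be the law of SLE$_\kappa$ from $-\delta$ to $\delta$, stopped in the same way. Then, uniformly in $\delta,N,x,\beta$,*
$$P_{\mathbf D}(d\eta)\asymp_\theta\frac{\Phi(\mathbf D_\tau)}{\Phi(\mathbf D)}\,\mathsf P(d\eta).$$

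*Proof.* If $\eta$ ends before reaching the semicircle, it ends at $\delta$. By (3.1), the density with respect to $\mathsf P$ is then
$$\nu^{\ell_0}H_{\mathbb H}(-\delta,\delta)^h\,F(\mathbf D_\tau)/F(\mathbf D),\qquad \ell_0\in\{0,1\}.$$

Suppose that $\eta$ reaches the semicircle. Under either law it has not yet separated $\delta$ from $\infty$. Otherwise it would have to end at $\delta$, and it would stay in the component it had cut off.

Let $b$ be the partner of $-\delta$ in a pattern $\alpha$, and let $\mathsf P_b$ be the law of the stopped SLE aimed at $b$. By (2.2) and the Markov property of SLE, the $Q_\alpha$-measure of such stopped curves is
$$Z_\alpha(D_\tau)\cdot\frac{H_{\mathbb H}(-\delta,b)^h}{H_{D_\tau}(\eta(\tau),b)^h}\,\mathsf P_b(d\eta).$$
By the SLE coordinate change [SW], the measure multiplying $Z_\alpha(D_\tau)$ does not depend on $b$: in the Loewner chart at the tip, it is the law of SLE aimed at $\infty$. Summing over $\alpha$, the density with respect to $\mathsf P$ is
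$$\frac{F(\mathbf D_\tau)}{F(\mathbf D)}\cdot\frac{H_{\mathbb H}(-\delta,\delta)^h}{H_{D_\tau}(\eta(\tau),\delta)^h}.$$

In both cases, substitute $F=\Phi\,\Pi^{2h}$ and apply Lemma 5.2 to $\mathbb H$ and to $D_\tau$. ∎

*Proof of Proposition 5.1. Lower bound.* Move a closest pair to $\pm1/3$ by an affine map. The other points then have modulus at least $1$. Apply Lemma 5.3 with $\theta=1/2$, and integrate over the curves that end before reaching the semicircle. This gives $\Phi(\mathbf D)\ge c\inf\Phi$, where the infimum is over marked domains with $N-1$ links. Induct on $N$.

*Upper bound.* There are at most $4^N$ link patterns. If $\kappa\le4$, then $h>0$, and (2.2) gives the known bound $Z_\alpha\le\prod_{\{i,j\}\in\alpha}|x_i-x_j|^{-2h}$. By (5.2) this is at most $\Pi(x)^{2h}$.

Let $\kappa>4$ and $p=4/\kappa\in(1/2,1)$. Changing $\beta$ changes $F$ by a factor at most $C^N$, so we may take $\beta=\beta_0$. The variables $v$ in (2.4) interlace both $a$ and $b$, and the integrand equals
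$$\Pi(a,v)^p\,\Pi(v,b)^p\,\Pi(x)^{-p/2}.$$
Apply the upper bound in (5.2) to the first two factors. Then use
$$\int_{\mathbb R}|v-s|^{-p}|v-t|^{-p}\,dv=C|s-t|^{1-2p}.$$
We obtain
$$F\le C^N\,\Pi(x)^{-p/2}\sum_{\pi,\pi'}\prod_r|a_{\pi r}-b_{\pi'r}|^{1-2p},$$
where the sum is over at most $16^N$ pairs of permutations. By the lower bound in (5.2), each product is at most $\Pi(x)^{2p-1}$. Finally, $2p-1-p/2=2h$. ∎

## 6. Crossing estimates for arbitrary boundary conditions

A *collar of width $M$* in $D$ is a conformal image of either

- the rectangle $(0,1)\times(0,M)$, with the horizontal sides going to arcs of $\partial D$, or
- the cylinder $(0,1)\times(\mathbb R/M\mathbb Z)$.

Let $u$ be the first coordinate. Each level line $\{u=t\}$ is a crosscut or a Jordan curve. Its *outer* side is the side where $u$ is smaller. A boundary point is *behind* the collar if it is on the outer side of every level line. We consider three situations.

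- **(a)** There is one rectangular collar, and all marked points are behind it.
- **(b)** There are two disjoint rectangular collars, each on the inner side of the other. Each has an even number of marked points behind it, and there are no other marked points.
- **(c)** There is one cylindrical collar, and $\partial D$ is behind it.

Let $M$ bound the total width. Let $G_t$ be the connected open set on the inner side of the level line or lines $\{u=t\}$.

**Proposition 6.1.** *There are $k_0(M)\le C(1+M)$ and $p(M)>0$ such that, for every marked domain:*

1. *In all three situations, with probability at least $1/2$, fewer than $k_0$ chords meet $G_{1/2}$.*
2. *In (a) and (b), with probability at least $p(M)$, no chord meets $\overline{G_{3/4}}$.*

*Proof.* To *run a strand to level $t$* means the following. Reveal the chord from a marked point until it hits $\overline{G_t}$ or ends. Then reveal everything outside the component containing $G_t$.

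The remainder is a multichordal CLE. This follows from (B) if the strand was stopped, and from Theorem 1 and (3.1) if it ended. A stopped strand replaces its starting point by its tip. Any completed chords remove marked points in pairs.

We say that we are *at level $s$* if everything revealed avoids $G_s$. The marked points then form one family per collar, each of even size. The boundary arcs between successive points of a family are on the outer side of every level line above $s$.

**One round.** Let $L$ be a large constant, fixed below. Suppose we are at level $s$ with $2k\ge12$ marked points. Put $w=12LM/k$ and $t=s+w$, and assume $t<1$. We will run all strands to level $t$ and show that the new number $2k'$ of marked points satisfies
$$P\big[k'>\tfrac{11}{12}k\big]\le2^{-k}. \tag{6.1}$$

Divide each family into groups of four successive points, leaving at most two points over. There are at least $k/2-1\ge k/3$ groups. First run the two outer strands of each group to level $t$, skipping points that are no longer marked. Call a group *intact* if both outer strands have produced tips, and these tips and the two inner points are still marked.

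Consider an intact group. No revealed curve has touched the boundary arc between its inner points, since such a curve would separate them. Call this arc the *base*. Strands do not cross, so the two tips are joined by an arc of $\{u=t\}$ that is a crosscut and cuts off the two inner points and no other marked point. Call this crosscut the *mouth*, and the region it cuts off the *fjord*. Different fjords are disjoint.

Use the metric $|\nabla u|\mathbf 1_{\{s<u<t\}}$. Its total area is at most $Mw$, and every path from a base to its mouth has length at least $w$. Call an intact group *thin* if the extremal distance from base to mouth is at least $L$. The fjord of a group that is not thin has area greater than $w^2/L$. So at most $LM/w=k/12$ intact groups are not thin.

Now treat the thin groups $i=1,\dots,n$ in turn, where $n\le k$. Map the current domain to $\mathbb H$ so that the inner points go to $\pm\delta$, an unmarked boundary point beyond the mouth goes to $\infty$, and the mouth has distance $1$ from $0$. All other marked points then have modulus at least $1$. By (2.5), $\delta\le1/\rho(L)$.

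Reveal the strand from $-\delta$ as in Lemma 5.3, with $\theta=1/2$. Say that it *escapes* if it reaches $\{|z|=1/2\}$. Under $\mathsf P$ this has probability at most $\varepsilon(L)$, where $\varepsilon(L)\to0$ as $L\to\infty$ by scaling and (H). The step takes place inside its own fjord, so the other fjords are unchanged.

Let $\mathbf D_0,\dots,\mathbf D_n$ be the successive marked domains. Applying Lemma 5.3 at each step gives, for every $I\subset\{1,\dots,n\}$,
$$\mathbb E\big[\mathbf 1\{\text{exactly the strands in $I$ escape}\}\,\Phi(\mathbf D_n)^{-1}\,\big|\,\mathbf D_0\big]\le C^n\varepsilon(L)^{|I|}\,\Phi(\mathbf D_0)^{-1}.$$
By Proposition 5.1, the probability that at least $k/12$ strands escape is at most
$$(2CK^2)^k\,\varepsilon(L)^{k/12}.$$
Fix $L=L(\kappa)$ so large that this is at most $2^{-k}$.

Finish the round by running all remaining strands to level $t$. A group can yield four final marked points only if it was intact, and either it was not thin or its strand escaped. If fewer than $k/12$ strands escaped, then at least $k/3-k/12-k/12=k/6$ groups have lost a point. So $2k'\le2k-k/6$, which proves (6.1).

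**Part 1.** Let $k_0=\lceil6+288LM\rceil$. Start at level $0$ and perform rounds until $k<k_0$ or the event in (6.1) occurs. The values $k_i\ge k_0$ at the starts of the rounds satisfy $k_{i+1}\le\frac{11}{12}k_i$. Hence the level never exceeds
$$\sum_i\frac{12LM}{k_i}\le\frac{144LM}{k_0}\le\frac12.$$
The probability that the event in (6.1) ever occurs is at most $\sum_{k\ge6}2^{-k}<1/2$. Otherwise we reach level $1/2$ with fewer than $k_0$ chords remaining. Every original chord that meets $G_{1/2}$ contains one of them.

**Part 2.** Continue from the state reached in Part 1, and put $w=1/(5k_0)$. It suffices to show that, at any level $s\le7/10$, a chord can be completed below level $t=s+w$ with conditional probability at least $c(M)$. Fewer than $k_0$ such steps complete all chords below level $7/10$.

Choose a nonempty family. Map to $\mathbb H$ so that its first and last points go to $-1$ and $1$, and an unmarked boundary point of $G_t$ goes to $\infty$. The level line $\{u=t\}$ of its collar has extremal distance at least $w/M$ from $[-1,1]$. By (2.5), this line and everything beyond it are at distance at least $\rho=\min(1,\rho(w/M))$ from $[-1,1]$.

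Move a closest pair of the family to $\pm\delta$ by an affine map, where $\delta=1/(1+\rho)$. The level line and all other marked points are then at distance at least $1-\delta$ from $[-\delta,\delta]$.

Apply Lemma 5.3 with $\theta=(1+\delta)/2$, together with Proposition 5.1 and (H). With probability at least $c(\rho)K^{-2k_0}$, the chord from $-\delta$ stays at distance less than $(1-\delta)/2$ from $[-\delta,\delta]$. It then ends at $\delta$ without reaching level $t$. ∎

## 7. Proof of Theorem 3

### 7.1 Comparison near the boundary

**Proposition 7.1.** *Let $W$ be a side of a crosscut of $D$, with no marked point of $\mathbf D$ on its open boundary arc. Let $W_0\subset W$ be cut off by a second crosscut of $D$, at extremal distance at least $L>0$ from the first. Then $P_{\mathbf D}\asymp_LP_W$ on $\mathcal F(W_0)$.*

*Proof.* Let $\Omega$ be $D$ without marked points. The region between the crosscuts is a rectangular collar of width at most $1/L$. Extend its coordinate by $u=0$ outside $W$ and $u=1$ on $W_0$. Take $U=\{u<0.8\}$ and $V=\{u<0.9\}$, so that $\xi$ determines the configuration in $W_0$.

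Both $\mathbf D$ and $W$ are modifications of $\Omega$. Let $\mathbf D_1$ be either of them, and let $\mathbf D_2=\boldsymbol\Omega_\xi$. By Theorem 2, it suffices to show that $\mathcal R(\mathbf D_1,\mathbf D_2)\asymp_L1$.

Let $E_1$ be the event that the chords $\gamma_1$ from the marked points of $\mathbf D_1$ stay in $\{u<0.3\}$. Let $E_2$ be the event that the chords $\gamma_2$ from those of $\mathbf D_2$ stay in $\{u>0.5\}$. Apply Proposition 6.1(2) with the collar $\{0<u<0.4\}$, with the reversed collar $\{0.4<u<0.8\}$, and with both. This gives
$$P_{\mathbf D_1}[E_1],\quad P_{\mathbf D_2}[E_2],\quad P_{\mathbf D_1\wedge\mathbf D_2}[E_1\cap E_2]\ \in[c(L),1]. \tag{7.1}$$

On $E_1\cap E_2$, no chord joins the two families, so the loop counts $\ell$ add. Let $D_1^{\gamma_1}$ be the component of $D_1\setminus\gamma_1$ containing $W_0$. By (2.2) and (2.3), on this event
$$\mathbb M_{\mathbf D_1\wedge\mathbf D_2}(d\gamma_1,d\gamma_2)=e^{\frac{\mathsf c}2\left[\Lambda_{D_1}(\gamma_1,\Omega\setminus D_2)+\Lambda_{D_2}(\gamma_2,\Omega\setminus D_1^{\gamma_1})\right]}\,\mathbb M_{\mathbf D_1}(d\gamma_1)\,\mathbb M_{\mathbf D_2}(d\gamma_2).$$
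These two loop terms, and the one in $\mathcal R$, count only loops in $\Omega$ that meet both $\{u=0.3\}$ and $\{u=0.5\}$. By (H), each is at most $C(L)$. Integrating and using (7.1) gives $F(\mathbf D_1\wedge\mathbf D_2)\asymp_LF(\mathbf D_1)F(\mathbf D_2)$. Hence $\mathcal R\asymp_L1$. ∎

### 7.2 Comparison in the bulk

In this subsection $B_r$ is a disc. As in [AMY, §6], we change the boundary one piece at a time.

**Proposition 7.2.** *If $B_3\subset D$, then $P_{\mathbf D}\asymp P_{B_1}$ on $\mathcal F(B_{1/8})$.*

*Proof.* All comparisons below are on $\mathcal F(B_{1/8})$. Write $d=\operatorname{dist}(0,\partial D)$.

*Step 1: unmarked domains with $1\le d\le5$.* Rotate so that $d\in\partial D$. For $r=1/8$ and $r=1/4$, let $\sigma_r$ be the component through $-r$ of $D\cap\{z:\operatorname{dist}(z,[0,d])=r\}$. These are nested crosscuts whose extremal distance is bounded below. The side of $\sigma_{1/8}$ containing $0$ contains $B_{1/8}$.

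Cut $D$ along the component through $-1/2$ of $D\cap\{\operatorname{Re}z=-1/2\}$, and let $D'$ be the part containing $0$. The domains $D$ and $D'$ share the side of $\sigma_{1/4}$ containing $0$. So $P_D\asymp P_{D'}$ by Proposition 7.1.

Let $T=\{\operatorname{Re}z>-1/2\}$. The domains $D'$ and $T$ share the half-disc $T\cap B(-1/2,0.8)$, and the concentric half-disc of radius $0.7$ contains $B_{1/8}$. So $P_{D'}\asymp P_T$. The same argument applies to the domain $B_1$. Hence $P_D\asymp P_{B_1}$.

*Step 2: marked domains with $1\le d\le5$ and an unmarked arc of harmonic measure at least $\epsilon$ from $0$.* Map $D$ to the unit disc, fixing $0$. By the Schwarz lemma, $B_{1/8}$ is mapped into itself. Choose two nested crosscuts, with ends on the unmarked arc, that separate $B_{1/8}$ from the marked points. Their extremal distance can be taken to depend only on $\epsilon$.

Proposition 7.1, applied to $\mathbf D$ and to $D$, gives $P_{\mathbf D}\asymp_\epsilon P_D$. Step 1 then gives $P_{\mathbf D}\asymp_\epsilon P_{B_1}$.

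*Step 3: all marked domains with $3\le d\le5$.* Let $A\in\mathcal F(B_{1/8})$. Apply (C) with $U=B(-1,1/2)$ and $V=B(-1,3/4)$. This exploration determines $A$. Apply Proposition 6.1(1) to the remainder, with the collar $\{1/8<|z+1|<1/2\}$.

Let $E$ be the event that fewer than $k_0$ chords of $\mathbf D$ meet $B(-1,1/4)$. Each such chord contains a chord of the remainder that meets this ball. So $E$ has conditional probability at least $1/2$, and
$$P_{\mathbf D}[E]\ge\tfrac12,\qquad P_{\mathbf D}[A]\le2P_{\mathbf D}[A\cap E].$$

Now start afresh and run all strands of $\mathbf D$ until they hit $\overline{B_1}$ or end. Let $\mathbf D^*$ be the remaining marked domain. Its marked points lie on the unit circle. Let $E^*\supset E$ be the event that at most $2k_0$ of them lie in $B(-1,1/4)$. Then
$$P_{\mathbf D}[A]\asymp\mathbb E\big[\mathbf 1_{E^*}P_{\mathbf D^*}[A]\big],\qquad P_{\mathbf D}[E^*]\ge\tfrac12.$$
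It remains to check that on $E^*$ the domain $\mathbf D^*$ is covered by Step 1, or by Step 2 with a fixed $\epsilon$.

If it has marked points, two successive ones bound a sector of $B_1$ of angle at least $c/k_0$. The two radii form a crosscut of $D^*$, and the side containing the sector is bounded by an unmarked arc.

Start a Brownian motion on the bisector at modulus $1/2$. With probability bounded below, it makes a loop around $\overline{B_1}$ before hitting the radii. It has then left $D^*$ through the unmarked arc. Harnack's inequality gives the required bound on harmonic measure from $0$.

*Step 4: $d>5$.* Apply (C) with $(U,V)=(B_3,B_4)$. The remainder is covered by Step 3. Average over the exploration. ∎

### 7.3 The polynomial rate

We finish with a standard Doeblin contraction, which works in both settings of Theorem 3. By scaling, Propositions 7.1 and 7.2 give $K_1=K_1(\kappa)\ge1$ such that
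$$P_{\mathbf D}\le K_1P_{\mathbf D'}\ \text{ on }\mathcal F(B_r)\qquad\text{for all }r>0\text{ and }\mathbf D,\mathbf D'\in\mathfrak D_{24r}. \tag{7.2}$$

Let $E_r$ be the event that no arc of the configuration joins $\overline{B_r}$ to $\{|z|=qr\}$. By (H) and scaling, we can fix $q>1$ so that $E_r$ has probability at least $1/2$ under $P_*=P_{B_{48qr}}$.

Fix $A\in\mathcal F(B_1)$. For $r\ge1$, let $\overline m(r)$ and $\underline m(r)$ be the supremum and infimum of $P_{\mathbf D}[A]$ over $\mathfrak D_r$.

Let $\mathbf D\in\mathfrak D_{48qr}$, and apply (C) with $(U,V)=(B_r,B_{qr})$. The remainder lies in $\mathfrak D_r$. So the conditional probability $g$ of $A$ lies in $[\underline m(r),\overline m(r)]$.

On $E_r$, the remainder is an unmarked domain determined by the arcs in $B_{2qr}$. Thus $g\mathbf 1_{E_r}$ is an $\mathcal F(B_{2qr})$-measurable function that does not depend on $\mathbf D$. By (7.2), for $\mathbf D,\mathbf D'\in\mathfrak D_{48qr}$,
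$$P_{\mathbf D}[A]-\underline m(r)\ge K_1^{-1}\,\mathbb E_*\big[(g-\underline m(r))\mathbf 1_{E_r}\big],$$
$$\overline m(r)-P_{\mathbf D'}[A]\ge K_1^{-1}\,\mathbb E_*\big[(\overline m(r)-g)\mathbf 1_{E_r}\big].$$
Adding these inequalities gives
$$(\overline m-\underline m)(48qr)\le\Big(1-\frac1{2K_1}\Big)(\overline m-\underline m)(r).$$

By (7.2), $\overline m(24)\le K_1\underline m(24)$. Also $\underline m$ is nondecreasing and $\overline m$ is nonincreasing. Iterating, we get
$$(\overline m-\underline m)(R)\le CR^{-a}\,\underline m(R)\qquad(R\ge24),$$
where $a=-\log(1-\frac1{2K_1})/\log(48q)$. This is the first assertion.

For the second, apply (C) with $(U,V)=(B_R,B_{2R})$. The exploration determines $A'$, and the remainder lies in $\mathfrak D_R$. Compare the remainder with $\mathbf D$ using the first assertion, and integrate over $A'$. ∎
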